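\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\allowdisplaybreaks
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{assumption}[theorem]{Assumption}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\E}{\mathbb{E}}
\newcommand{\p}{\mathbb{P}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\bY}{\mathbf{Y}}
\newcommand{\by}{\mathbf{y}}
\newcommand{\bu}{\mathbf{u}}
\newcommand{\be}{\mathbf{e}}
\newcommand{\bth}{\boldsymbol{\theta}}
\newcommand{\Id}{\mathrm{Id}}
\DeclareMathOperator{\Cov}{Cov}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\tr}{tr}
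\DeclareMathOperator{\ex}{ex}

\title{Sharp and Higher-Order Mean-Field Approximations\\ for Population Processes on Arbitrary Networks}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study $N$ agents that change state at rates depending on a weighted average of their neighbors' states, with weights given by a row-stochastic matrix $W$. Sridhar and Kar showed that the $N$-intertwined mean-field approximation (NIMFA) has error $O(\|W\|_F/\sqrt N)$ when the column sums of $W$ are bounded. On a $d$-regular graph this is $O(d^{-1/2})$. Keliger and R\'ath later bounded the bias by $O(1/d)$ for multilinear rates.

We prove three theorems. The first bounds every moment of the NIMFA error, for every row-stochastic $W$ and for nonlinear rates of any smoothness between Lipschitz and $C^{1,1}$, by an explicit functional of the random walk generated by $W$. The second shows that a single nine-state process attains this bound for all $W$ and all moments, up to constants and a constant rescaling of time. Together they give a necessary and sufficient condition for the accuracy of the NIMFA. The third constructs, for smooth rates and every $k$, a deterministic correction of the NIMFA with bias $O(\max_{i,j}w_{ij}^k)$. On a $d$-regular graph the corrected approximation has error $O(d^{-k}+N^{-1/2})$.
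\end{abstract}

\section{Introduction}

Large systems of interacting agents in epidemiology and game theory are usually analyzed through a differential equation, called a \emph{mean-field approximation} (MFA). If each of $N$ agents observes the whole population, the error of the MFA over a bounded time interval has order $N^{-1/2}$ and Gaussian tails \cite{Kurtz,BW}. If agents observe one another through a row-stochastic matrix $W$, the natural MFA has one equation per agent and is known as the NIMFA.

The main theorem of Sridhar and Kar \cite{SK} bounds the error of the NIMFA, with exponentially high probability, in terms of the \emph{local density} $\theta(W)=\|W\|_F/\sqrt N$. It requires Lipschitz rates and bounded column sums. Horv\'ath and Keliger \cite{HK} obtained bounds in expectation in terms of the Euclidean norms of the rows of $W$. Both results give order $d^{-1/2}$ on a $d$-regular graph. The strongest later results that we know of are due to Keliger and R\'ath \cite{KR}, who treat rates that are multilinear in the neighbors' states. They bound the bias by $O(\max_{i,j} w_{ij})$ and control fluctuations through the variance at a fixed time. For pair interactions, under a norm condition on the interaction matrix, they also bound the average bias above and below in terms of $\theta(W)^2$. In particular, the bias of the NIMFA is in general no smaller than $1/d$.

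This leaves two questions. (1) How large is the error of the NIMFA on a given network, when rates are nonlinear and nothing is assumed about $W$? (2) Can another deterministic approximation do better than $1/d$ on sparse networks?

\subsection{Contributions}

\emph{Approximation by the NIMFA on every network.} We bound the error by three terms, each computed from the random walk with transition matrix $W$. They measure the influence of single agents, the noise in local observations, and the return of an agent's influence to itself. Compared with \cite{SK}, the column sum hypothesis is removed, the prefactor in the tail bound becomes $2$, and the noise term is squared for smooth rates. Compared with \cite{KR}, the rates may be general nonlinear functions, and the variance bound becomes a bound on all moments of the supremum over time. See Theorem~\ref{thm:upper}.

\emph{A matching lower bound.} For each degree of smoothness, we construct one policy that attains all three terms on every network. This answers (1) in the worst case over policies. For example, on any undirected graph the worst expected error under Lipschitz rates has order $\frac1N\sum_i\deg(i)^{-1/2}$. See Theorem~\ref{thm:lower} and its corollaries.

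\emph{Approximations of every order.} For smooth rates, we correct the NIMFA so that its bias on a $d$-regular graph is $O(d^{-k})$, for any prescribed $k$. This answers (2). It restores the accuracy $N^{-1/2}$ of the complete graph whenever $d$ is at least a fixed positive power of $N$. See Theorem~\ref{thm:higher}.

\subsection{Further related work}

Expansions in $1/N$ are known for exchangeable systems \cite{GBT,CST}. For heterogeneous agents with pair interactions of size $O(1/N)$, Allmeier and Gast \cite{AG} constructed a refined approximation with bias $O(N^{-2})$, and remarked that the next order appears difficult to justify. Ying \cite{Ying} treats second-order approximations in steady state. Keliger and R\'ath \cite{KR} comment that the method of \cite{AG} does not appear to extend to sparse networks. Our corrections come from the comparison of generators used in \cite{GBT,CST,AG}. What we add is a family of weighted norms that controls all orders on any network.

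Sharp entropy bounds for diffusions with a general interaction matrix appear in \cite{LYZ}. Discrete-time occupancy processes are studied in \cite{HMP} and, by means of a random walk, in \cite{SMB}. The sensitivity and covariance estimates in Lemma~\ref{lem:influence} are classical \cite[Chapter I]{Liggett}, and deducing concentration from such estimates is an established method \cite{CR,RV}. We combine it with a step that freezes the most influential agents, which yields the sharp dependence on the order of the moment. Finally, \cite{HK,KR} allow hypergraph interactions, which we do not consider.

\subsection{Organization}

Sections~\ref{sec:notation}--\ref{sec:applications} give the notation, the model and examples. Section~\ref{sec:results} states the results, and Section~\ref{sec:choosing} compares the approximations. The theorems are proved in Section~\ref{sec:proofs}, using lemmas established in Sections~\ref{sec:norms} and~\ref{sec:martingale}. The corollaries are proved in Appendix~\ref{sec:corollaries}.

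\section{Notation}\label{sec:notation}

Let $[N]=\{1,\dots,N\}$. For a finite set $\cS$, let $\Delta(\cS)$ be the probability simplex, with vertices $e_\alpha$. We write $\|\cdot\|_p$ for norms of vectors and $\|\cdot\|_{L^p}$ for norms of random variables. Inequalities between vectors or matrices, and powers of vectors, are entrywise. The row vectors $\be_i$ form the standard basis of $\mathbb R^N$, and $\bu=(1/N,\dots,1/N)$.

The constant $C$ may change from line to line. Unless stated otherwise, it depends only on the parameters $m$ and $L$ introduced below. Time horizons satisfy $T\ge1$, so constants and powers of $T$ can be absorbed into $e^{CT}$. We write $A\asymp B$ if $e^{-CT}B\le A\le e^{CT}B$.

\section{Stochastic population processes and MFAs}\label{sec:model}

We use the model of \cite{SK}. Each agent $i\in[N]$ has a state in a set $\cS$ of size $m\ge2$, and $Y_i(t)=e_\alpha$ if that state is $\alpha$ at time $t$. Given a row-stochastic matrix $W=[w_{ij}]$, the agent observes $\overline Y_i(t)=\sum_jw_{ij}Y_j(t)$. An overline will always denote this average. The agent jumps from $\alpha$ to $\beta\ne\alpha$ at rate $r_i\rho_i^{\alpha\beta}(\overline Y_i(t))$, where $\rho_i^{\alpha\beta}:\Delta(\cS)\to[0,1]$ is its \emph{policy}. By rescaling time we take $r_i\in[0,1]$. The initial states are independent, and may be deterministic.

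\begin{assumption}[Smoothness $s$]\label{as:rho}
There are $s\in[1,2]$ and $L\ge1$ with the following property. For each $\rho=\rho_i^{\alpha\beta}$ and $x\in\Delta(\cS)$, there is a linear map $A_x$ such that for all $z\in\Delta(\cS)$,
\[
|\rho(z)-\rho(x)|\le L\|z-x\|_\infty,\qquad |\rho(z)-\rho(x)-A_x(z-x)|\le L\|z-x\|_\infty^s .
\]
\end{assumption}

For $s=1$ one can take $A_x=0$, which gives the Lipschitz assumption of \cite{SK}. We set $\Lambda:=mL$.

Let $Q_i(x)$ be the rate matrix with off-diagonal entries $q_i^{\alpha\beta}(x)=r_i\rho_i^{\alpha\beta}(x)$ and zero row sums. Viewing $y_i\in\Delta(\cS)$ as a row vector, the NIMFA is
\begin{equation}\label{eq:nimfa}
\dot y_i=y_iQ_i(\overline y_i)=:\Phi_i(\by),\qquad y_i(0)=\E Y_i(0).
\end{equation}
It has a unique solution, which remains in $\Delta(\cS)^N$. For a probability row vector $v$, write $Y_v=\sum_iv_iY_i$ and $y_v=\sum_iv_iy_i$. The choice $v=\bu$ gives the population average. The error of interest is
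\[
D_T:=\sup_{0\le t\le T}\|Y_v(t)-y_v(t)\|_\infty .
\]

\section{Applications}\label{sec:applications}

\subsection{Population games}
Let $\mathcal U^\alpha(x)$ be a smooth payoff for action $\alpha$. The logit policy, in which $\rho^{\alpha\beta}(x)$ is proportional to $\exp(c\,\mathcal U^\beta(x))$, is smooth but in general not polynomial. It satisfies Assumption~\ref{as:rho} with $s=2$ and admits corrections of every order. Pairwise comparison policies, proportional to $(\mathcal U^\beta(x)-\mathcal U^\alpha(x))_+$, satisfy the assumption with $s=1$.

\subsection{Epidemic models}
In the SIS and SIR models, infection rates are linear in $\overline Y_i$ and recovery rates are constant. These models are also covered by \cite{KR}. For them, our results add tail bounds over whole trajectories and approximations with bias of smaller order than $1/d$.

\section{Results}\label{sec:results}

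\subsection{Preliminaries}

For comparison, we first recall the main theorem of \cite{SK}. It is not used in our proofs.

\begin{theorem}[Sridhar and Kar]\label{thm:SK}
Let $s=1$, $v=\bu$ and $\max_i r_i<1$. Suppose that $\bY(0)$ is deterministic and the column sums of $W$ are at most $\cR$. Then
\[
\p\big(D_T>e^{CT}\theta(W)+\epsilon\big)\le\Big(\frac{|\log\epsilon|\,e^{CT}}{\epsilon}\Big)^{C(T+|\log\epsilon|)}\exp\Big(-\frac{N\epsilon^2}{e^{CT}}\Big)
\]
for $0<\epsilon\le1/2$, where $C$ also depends on $\cR$ and $\max_ir_i$.
\end{theorem}

Our bounds replace $\theta(W)$ by the following quantities.

\begin{definition}\label{def:main}
Let $\theta_i=(\sum_jw_{ij}^2)^{1/2}$, and let $\bth$ be the column vector of these numbers. For $\tau\ge0$, set $\Pi_\tau=e^{\tau(W-\Id)}$ and $\mu_\tau=v\Pi_\tau$. The \emph{bias functional} is
\[
\cB_s(\tau):=\sum_{i}\mu_{\tau,i}\,\theta_i^s+\sum_i\mu_{\tau,i}\,(W\Pi_\tau)_{ii}.
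\]
For $p\ge1$ and $a\in\mathbb R_{\ge0}^N$, the \emph{fluctuation functional} is
\[
K_p(a):=\min_{B\subset[N]}\Big\{\sum_{i\in B}a_i+\sqrt p\,\Big(\sum_{i\notin B}a_i^2\Big)^{1/2}\Big\}.
\]
\end{definition}

The vector $\mu_\tau$ is the law at time $\tau$ of a random walk started from $v$, and $\mu_{\tau,i}$ measures the influence of agent $i$ on $Y_v$. The number $\theta_i$ is the size of the noise in $\overline Y_i$, and $\theta(W)^2=\frac1N\sum_i\theta_i^2$. The return probability $(W\Pi_\tau)_{ii}$ measures how strongly agent $i$ affects its own observation. The functional $K_p$ is monotone and positively homogeneous, and $K_p(a)\le\sqrt p\,\|a\|_2$. It is familiar from moment estimates for Rademacher sums \cite{Hit}.

\subsection{Approximation by the NIMFA}

\begin{theorem}\label{thm:upper}
Let Assumption~\ref{as:rho} hold. Let $W$ be any row-stochastic matrix and $v$ any probability vector. For $T\ge1$ and $p\ge1$, with $\tau=2\Lambda T$,
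\begin{align}
\Big\|\sup_{t\le T}\|Y_v(t)-\E Y_v(t)\|_\infty\Big\|_{L^p}&\le e^{CT}K_p(\mu_\tau),\label{eq:fluct}\\
\sup_{t\le T}\sum_iv_i\|\E Y_i(t)-y_i(t)\|_1&\le e^{CT}\cB_s(\tau).\label{eq:bias}
\end{align}
Consequently $\|D_T\|_{L^p}\le e^{CT}\big(K_p(\mu_\tau)+\cB_s(\tau)\big)$, and for every $\epsilon>0$,
\begin{equation}\label{eq:tail}
\p\big(D_T>e^{CT}\cB_s(\tau)+\epsilon\big)\le2\exp\Big(-\frac{\epsilon^2}{e^{CT}\|\mu_\tau\|_2^2}\Big).
\end{equation}
\end{theorem}

The moment bound is attained on every network.

\begin{theorem}\label{thm:lower}
For each $s\in[1,2]$ there are a policy on nine states, satisfying Assumption~\ref{as:rho} with $L=4$, and a state $o$ with the following property. Suppose that all agents use this policy, have $r_i=1$, and start in $o$. Then for all $N$, $W$, $v$, $T\ge1$ and $p\ge1$,
\[
\|D_T\|_{L^p}\ge e^{-CT}\big(K_p(\mu_{T/16})+\cB_s(T/16)\big),
\]
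where $C$ is an absolute constant. For $s=2$ the policy is affine.
\end{theorem}

\begin{remark}[The sense of optimality]
The two theorems evaluate the same functional at times that differ by a constant factor. Thus, on every network, the $L^p$ error of any admissible process up to time $T$ is at most $e^{CT}$ times that of the nine-state process up to time $32\Lambda T$. A particular policy may have a much smaller error. Since the policy for $s=2$ is affine, more smoothness does not improve the worst case.
\end{remark}

In the next two corollaries the change of time disappears. \emph{Worst case} means the supremum over all clock rates, initial laws and policies satisfying Assumption~\ref{as:rho}, for fixed $s$, $m\ge9$ and $L\ge4$. The upper bounds hold for all $m$ and $L$.

\begin{corollary}[Bounded column sums]\label{cor:column}
Let $v=\bu$, and suppose the column sums of $W$ are at most $\cR$. Allow $C$ to depend on $\cR$. Then
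\[
\p\Big(D_T>\frac{e^{CT}}N\sum_i(\theta_i^s+w_{ii})+\epsilon\Big)\le2\exp\Big(-\frac{N\epsilon^2}{e^{CT}}\Big).
\]
For $1\le p\le N$, the worst case satisfies $\|D_T\|_{L^p}\asymp\sqrt{p/N}+\frac1N\sum_i(\theta_i^s+w_{ii})$.
\end{corollary}

For $s=1$ the average above is at most $2\theta(W)$, so Theorem~\ref{thm:SK} holds with prefactor $2$. For $s=2$ it equals $\theta(W)^2+\tr(W)/N$.

\begin{corollary}[Undirected graphs]\label{cor:graph}
Let $v=\bu$, and let $W$ be the random walk matrix of any undirected graph with degrees $d_i\ge1$. Then
\[
\frac{e^{-\tau}}N\sum_id_i^{-s/2}\le\cB_s(\tau)\le\frac2N\sum_id_i^{-s/2}.
\]
For $s=1$, the worst case satisfies $\E D_T\asymp\frac1N\sum_id_i^{-1/2}$.
\end{corollary}

No relation between the largest and smallest degrees is needed here.

\begin{corollary}[Criterion for accuracy]\label{cor:criterion}
Let $v=\bu$, and let $(W_N)$ be a sequence of $N\times N$ row-stochastic matrices. The following are equivalent as $N\to\infty$.
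\begin{enumerate}
\item $\E D_T\to0$ for every $T$, every fixed $m$ and $L$, and every sequence of processes satisfying Assumption~\ref{as:rho} with $s=1$.
\item $\bu W_N^\ell\bth\to0$ for every fixed integer $\ell\ge0$.
\end{enumerate}
\end{corollary}

\begin{remark}[Local density is not sufficient]
The case $\ell=0$ is equivalent to $\theta(W_N)\to0$, which is therefore necessary. To see that it is not sufficient, fix a set $A$ of $\lfloor\sqrt N\rfloor$ agents containing agent $1$. Let the agents in $A$ observe only agent $1$, and let all others observe $A$ uniformly. Then $\theta(W_N)\to0$, but $\bu W_N\bth=1$.
\end{remark}

\subsection{Higher-order approximations}

We now assume that the policies are smooth in a neighborhood of $\Delta(\cS)$. Let $\varphi_t$ be the flow of \eqref{eq:nimfa}. For a smooth function $U$ on $\Delta(\cS)^N$, put $S_tU=U\circ\varphi_t$. Let $\by^{i\alpha}$ be $\by$ with $y_i$ replaced by $e_\alpha$, and let $\partial_i^{\alpha\beta}$ be the derivative in $y_i$ along $e_\beta-e_\alpha$. Define
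\begin{equation}\label{eq:G}
\cG U(\by):=\sum_i\sum_{\alpha\ne\beta}y_i^\alpha q_i^{\alpha\beta}(\overline y_i)\Big[U(\by^{i\beta})-U(\by^{i\alpha})-(\partial_i^{\alpha\beta}U)(\by^{i\alpha})\Big].
\end{equation}

\begin{definition}\label{def:higher}
Let $f(\by)=\sum_iv_iy_i$. Applying the operators to each component, set
\[
U^0_t=S_tf,\qquad U^n_t=\int_0^tS_{t-u}\,\cG U_u^{n-1}\,du\quad(n\ge1).
\]
For a deterministic initial state, the \emph{NIMFA of order $k$} is $y_v^{(k)}(t):=\sum_{n=0}^{k-1}U_t^n(\bY(0))$.
\end{definition}

In particular, $y_v^{(1)}=y_v$. Let $\eta$ be the column vector with entries $\eta_i=\max_jw_{ij}$.

\begin{theorem}\label{thm:higher}
Fix an integer $k\ge1$ and $\lambda\in(0,1/2]$. Suppose that $\bY(0)$ is deterministic and that the policies are smooth, with all partial derivatives of order at most $2k$ bounded by $L$ on $\Delta(\cS)$. There is $C=C(m,L,k,\lambda)$ such that for all $W$, $v$ and $T\ge1$,
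\begin{equation}\label{eq:higher}
\sup_{t\le T}\|\E Y_v(t)-y_v^{(k)}(t)\|_\infty\le e^{CT}\sum_{\ell\ge0}\lambda^\ell\,vW^\ell\eta^k\le2e^{CT}\max_{i,j}w_{ij}^k .
\end{equation}
If $v=\bu$ and the column sums of $W$ are at most $\cR$, then with $C=C(m,L,k,\cR)$,
\begin{equation}\label{eq:higher_tail}
\p\Big(\sup_{t\le T}\|Y_v(t)-y_v^{(k)}(t)\|_\infty>\frac{e^{CT}}N\sum_i\eta_i^k+\epsilon\Big)\le2\exp\Big(-\frac{N\epsilon^2}{e^{CT}}\Big).
\end{equation}
\end{theorem}

On any undirected graph, with $v=\bu$, inequality \eqref{eq:reversible} below bounds the sum in \eqref{eq:higher} by $\frac2N\sum_id_i^{-k}$.

\section{Choosing the right mean-field approximation}\label{sec:choosing}

Consider the population average on a $d$-regular graph. The worst-case error of the NIMFA has order $d^{-s/2}+N^{-1/2}$. For Lipschitz policies, the NIMFA is therefore guaranteed to reach the accuracy $N^{-1/2}$ only when $d$ has order $N$. For smooth policies the threshold is $\sqrt N$. The NIMFA of order $k$ reaches this accuracy as soon as $d\ge N^{1/(2k)}$.

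Each application of $\cG$ introduces one sum over agents and one derivative. Hence $U_t^n(\bY(0))$ is an $n$-fold time integral of $O(N^n)$ terms, each computed from solutions of \eqref{eq:nimfa} and its variational equations. For fixed $k$ the number of terms is polynomial in $N$, whereas the exact forward equation has $m^N$ unknowns.

If agents are identical and their initial states are i.i.d., then all $y_i(t)$ equal the solution of the classical MFA $\dot x=xQ(x)$, because $W$ is row-stochastic. Theorem~\ref{thm:upper} then applies to the classical MFA, with no spectral assumption on $W$. This agrees with the simulations for random initial conditions in \cite{SK}. Related reductions appear in \cite{HK,DK}.

\section{Proofs of the main results}\label{sec:proofs}

We identify a configuration $\xi\in\cS^N$ with the corresponding vertex of $\Delta(\cS)^N$. The generator of $\bY$ is
\[
\cL f(\xi)=\sum_i\sum_{\beta\ne\xi_i}q_i^{\xi_i\beta}(\overline\xi_i)\,\nabla_i^\beta f(\xi),\qquad\nabla_i^\beta f(\xi):=f(\xi^{i\beta})-f(\xi).
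\]
Let $P_t=e^{t\cL}$. Let $\delta(f)$ be the row vector with entries $\delta_i(f)=\max_{\xi,\beta}|\nabla_i^\beta f(\xi)|$. We will often use that $e^{tW}=e^t\Pi_t$ is entrywise nondecreasing in $t$.

\subsection{The upper bound: Proof of Theorem~\ref{thm:upper}}

Set $H=e^{\Lambda TW}$. We need three lemmas, which are proved in Section~\ref{sec:martingale}.

\begin{lemma}\label{lem:influence}
For all $f,g:\cS^N\to\mathbb R$ and $t\le T$, we have $\delta(P_tf)\le\delta(f)e^{\Lambda tW}$ and
\[
|\Cov(f(\bY(t)),g(\bY(t)))|\le(1+mT)\,\langle\delta(f)H,\delta(g)H\rangle .
\]
\end{lemma}

\begin{lemma}\label{lem:martingale}
For $a\in\mathbb R^N_{\ge0}$ and $p\ge1$ there is a set $B\subset[N]$ with $\sum_{i\in B}a_i\le2K_p(a)$ and the following property. Let $t\le T$, and let $g_u:\cS^N\to\mathbb R$ be continuously differentiable in $u\in[0,t]$, with $\delta_i(g_u)\le a_i\mathbf 1(i\notin B)$ for all $i$. Then
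\[
Z_u:=g_u(\bY(u))-\E g_0(\bY(0))-\int_0^u(\partial_{u'}+\cL)g_{u'}(\bY(u'))\,du'
\]
is a mean-zero martingale, and $\|\sup_{u\le t}|Z_u|\|_{L^p}\le C\sqrt T\,K_p(a)$.
\end{lemma}

\begin{lemma}\label{lem:concentration}
For all $f:\cS^N\to\mathbb R$, $t\le T$ and $p\ge1$,
\[
\|f(\bY(t))-\E f(\bY(t))\|_{L^p}\le C\sqrt T\,K_p(\delta(f)H).
\]
\end{lemma}

\begin{proof}[Proof of Theorem~\ref{thm:upper}]
The entries of $Q_i$ lie in $[-(m-1),1]$ and satisfy both inequalities of Assumption~\ref{as:rho} with $\Lambda$ in place of $L$.

\emph{Fluctuations.} Fix $\alpha\in\cS$. Let $B$ be the set given by Lemma~\ref{lem:martingale} for $a=v$, and put $f(\xi)=\sum_{i\notin B}v_i\mathbf 1(\xi_i=\alpha)$. The agents in $B$ contribute at most $2K_p(v)$ to $|Y_v^\alpha-\E Y_v^\alpha|$. Let $Z$ be the martingale for $g_u\equiv f$. By Dynkin's formula,
\begin{equation}\label{eq:path}
\sup_{t\le T}|Y_v^\alpha(t)-\E Y_v^\alpha(t)|\le2K_p(v)+\sup_{t\le T}|Z_t|+\int_0^T\big|\cL f(\bY(u))-\E\cL f(\bY(u))\big|\,du .
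\end{equation}
Since $\cL f(\xi)=\sum_{i\notin B}v_iq_i^{\xi_i\alpha}(\overline\xi_i)$, we have $\delta(\cL f)\le mv+\Lambda vW\le\Lambda ve^W$. As $1+\Lambda T\le\tau$, it follows that $\delta(\cL f)H\le\Lambda e^\tau\mu_\tau$. Also $v\le e^\tau\mu_\tau$. Take $L^p$ norms in \eqref{eq:path}, using Lemma~\ref{lem:martingale} for $Z$, and Minkowski's inequality with Lemma~\ref{lem:concentration} for the integral. Summing over $\alpha$ proves \eqref{eq:fluct}.

\emph{The equation for the means.} Let $z_i=\E Y_i$. Then $\dot z_i=\E[Y_iQ_i(\overline Y_i)]=z_iQ_i(\overline z_i)+\zeta_i$, where
\[
\zeta_i^\alpha=\sum_\beta\Cov\big(Y_i^\beta,q_i^{\beta\alpha}(\overline Y_i)\big)+\sum_\beta z_i^\beta\big(\E q_i^{\beta\alpha}(\overline Y_i)-q_i^{\beta\alpha}(\overline z_i)\big).
\]
As functions of the configuration, $Y_i^\beta$, $\overline Y_i^\gamma$ and $q_i^{\beta\alpha}(\overline Y_i)$ have $\delta$ at most $\be_i$, $\be_iW$ and $\Lambda\be_iW$, respectively. Put $\kappa_i=\|\be_iWH\|_2$. Comparing power series gives $H\le\Id+\Lambda TWH$. Hence, by Lemma~\ref{lem:influence},
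\[
\big|\Cov\big(Y_i^\beta,q_i^{\beta\alpha}(\overline Y_i)\big)\big|\le CT\langle\be_iH,\be_iWH\rangle\le CT\big((WH)_{ii}+\Lambda T\kappa_i^2\big).
\]
In the expansion of $q_i^{\beta\alpha}(\overline Y_i)$ around $\overline z_i=\E\overline Y_i$, the linear term has mean zero. Jensen's inequality and Lemma~\ref{lem:influence} therefore give
\[
\big|\E q_i^{\beta\alpha}(\overline Y_i)-q_i^{\beta\alpha}(\overline z_i)\big|\le\Lambda\Big(\sum_\gamma\Var\overline Y_i^\gamma\Big)^{s/2}\le CT\kappa_i^s .
\]
Since $W$ and $H$ commute, the triangle inequality gives $\kappa_i\le\sum_jH_{ij}\theta_j=e^{\Lambda T}(\Pi_{\Lambda T}\bth)_i$. The matrix $\Pi_{\Lambda T}$ is row-stochastic and $\theta_j\le1$. By Jensen's inequality, both $\kappa_i^2$ and $\kappa_i^s$ are thus at most $e^{2\Lambda T}(\Pi_{\Lambda T}\bth^s)_i$. We conclude that
\[
\zeta_i^*:=\sup_{t\le T}\|\zeta_i(t)\|_1\le e^{CT}\big((W\Pi_{\Lambda T})_{ii}+(\Pi_{\Lambda T}\bth^s)_i\big).
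\]

\emph{Propagation of the bias.} We have $z_i(0)=y_i(0)$ and
\[
\frac d{dt}(z_i-y_i)=(z_i-y_i)Q_i(\overline y_i)+z_i\big(Q_i(\overline z_i)-Q_i(\overline y_i)\big)+\zeta_i .
\]
Let $b_i=\|z_i-y_i\|_1$. The propagator of $Q_i(\overline y_i(t))$ is a stochastic matrix, so it does not increase the $\ell_1$ norm of a row vector. The second term has $\ell_1$ norm at most $2\Lambda\|\overline z_i-\overline y_i\|_\infty\le\Lambda(Wb)_i$, because a vector $x$ with zero sum satisfies $2\|x\|_\infty\le\|x\|_1$. Variation of constants yields
\[
b(t)\le T\zeta^*+\Lambda W\int_0^tb(u)\,du,
\]
and iterating gives $b(t)\le TH\zeta^*$. Therefore
\[
vb(t)\le e^{CT}\Big(\sum_i\mu_{\Lambda T,i}(W\Pi_{\Lambda T})_{ii}+\mu_{2\Lambda T}\bth^s\Big).
\]
Since $\Pi_{\Lambda T}\le e^{\Lambda T}\Pi_\tau$, this proves \eqref{eq:bias}.

The bound on $\|D_T\|_{L^p}$ follows from the triangle inequality. Finally, if $\|X\|_{L^p}\le\sigma\sqrt p$ for all $p\ge1$, then $\p(|X|>\epsilon)\le2e^{-c\epsilon^2/\sigma^2}$ for an absolute constant $c>0$. Together with $K_p(\mu_\tau)\le\sqrt p\,\|\mu_\tau\|_2$, this gives \eqref{eq:tail}.
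\end{proof}

\subsection{The lower bound: Proof of Theorem~\ref{thm:lower}}

Let $\sigma_1,\dots,\sigma_N$ be independent uniform signs, and let $z\in\mathbb R^N_{\ge0}$ have decreasing rearrangement $z^*$. Hitczenko \cite{Hit} proved that for $p\ge2$, the norm $\|\sum_iz_i\sigma_i\|_{L^p}$ is within absolute constant factors of $\sum_{i\le p}z_i^*+\sqrt p\,(\sum_{i>p}(z_i^*)^2)^{1/2}$. Khintchine's inequality states that $\E|\sum_iz_i\sigma_i|\ge\|z\|_2/\sqrt2$, which covers $p\le 2$. Hence, for an absolute constant $c_0>0$,
\begin{equation}\label{eq:rademacher}
\Big\|\sum_iz_i\sigma_i\Big\|_{L^p}\ge c_0K_p(z)\qquad(p\ge1).
\end{equation}

\begin{proof}[Proof of Theorem~\ref{thm:lower}]
\emph{The policy.} A state is a triple $(a,b,c)$, equal to $o=(0,0,0)$ or belonging to $\{\pm1\}^3$. The coordinate $a$ will hold a private random sign, $b$ will spread these signs through the network, and $c$ will record the resulting bias. For $x\in\Delta(\cS)$, let $\bar a,\bar b,\bar c$ be the means of the three coordinates under $x$. When its rate-one clock rings, an agent in state $(a,b,c)$ that observes $x$ moves to $(a',b',c')\in\{\pm1\}^3$ with probability
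\[
\frac{1+aa'}8\Big(1+b'\,\frac{a+\bar b}4+c'\,\frac{2\bar c+\psi}8\Big),\qquad
\psi:=\begin{cases}a\bar b+|\bar a|^s,&s<2,\\ a\bar b+b\bar a,&s=2.\end{cases}
\]
Since $|\psi|\le2$, this is a probability distribution. Under it, the new coordinates have means $a$, $(a+\bar b)/4$ and $(2\bar c+\psi)/8$.

The functions $\bar a,\bar b,\bar c$ are $8$-Lipschitz in $x$, and $\psi$ is $24$-Lipschitz, so the policy is $(7/4)$-Lipschitz. For $s=2$ it is affine in $x$. For $1<s<2$, its only nonlinear term is $|\bar a|^s$, with a coefficient of size at most $1/32$. The first-order Taylor remainder of $|\cdot|^s$ over an increment $h$ is at most $2|h|^s$. As $2\cdot8^s/32\le4$, Assumption~\ref{as:rho} holds with $L=4$.

In the NIMFA all $y_i(t)$ coincide. Under this common law, the mean of $a$ is constant, and so it is zero. The mean of $b$ then solves a homogeneous linear equation and is also zero. Thus $\psi=0$ in every state, and the mean of $c$ is zero too. Let $a(t),b(t),c(t),\psi(t)$ now denote the column vectors of the agents' values in the stochastic process. It follows that
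\begin{equation}\label{eq:observables}
8D_T\ge\max\{|vb(T)|,|vc(T)|\}.
\end{equation}

\emph{Fluctuations.} Draw the signs $\sigma_i$ in advance, independently of all other randomness. Let $a_i(t)=\sigma_i$ from the first ring of clock $i$ onward, and $a_i(t)=0$ before it. With $M=W/4-\Id$,
\[
\E[a(t)\mid\sigma]=(1-e^{-t})\sigma,\qquad\frac d{dt}\E[b(t)\mid\sigma]=M\,\E[b(t)\mid\sigma]+\frac{1-e^{-t}}4\,\sigma .
\]
Hence $\E[b(t)\mid\sigma]=G(t)\sigma$, where
\[
G(t)=\frac14\int_0^t(1-e^{-u})e^{(t-u)M}\,du\ge0 .
\]
Set $\tau=T/16$. For $t\in[T/4,T]$ we have $e^{tM}\ge e^{-T}e^{\tau W}$. Restricting the integral to $u\in[T/8,T/4]$ shows that
\begin{equation}\label{eq:Glower}
G(t)\ge e^{-CT}\Pi_\tau\quad\text{and}\quad G(t)\ge e^{-CT}W\qquad(T/2\le t\le T).
\end{equation}
By the conditional Jensen inequality and \eqref{eq:rademacher},
\begin{equation}\label{eq:lower1}
\|vb(T)\|_{L^p}\ge\|vG(T)\sigma\|_{L^p}\ge e^{-CT}K_p(\mu_\tau).
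\end{equation}

\emph{Bias.} The product of $b_j(t)$ with the indicator that clock $i$ has not rung by time $t$ is independent of $\sigma_i$. Thus $\E[b_j(t)a_i(t)]=\E[b_j(t)\sigma_i]=G_{ji}(t)$, and
\[
\E[a_i(t)\bar b_i(t)]=(WG(t))_{ii},\qquad\E[b_i(t)\bar a_i(t)]=\sum_jw_{ij}G_{ij}(t).
\]
The conditional Jensen inequality and Khintchine's inequality also give
\[
\E|\bar a_i(t)|^s\ge\big((1-e^{-t})\theta_i/\sqrt2\big)^s .
\]
So $\E\psi_i(t)\ge0$ for all $t$. By \eqref{eq:Glower}, for either definition of $\psi$,
\[
\E\psi_i(t)\ge e^{-CT}\big(\theta_i^s+(W\Pi_\tau)_{ii}\big)\qquad(T/2\le t\le T).
\]
Finally, $\frac d{dt}\E c=M\,\E c+\E\psi/8$. Solving this equation and keeping only $t\in[T/2,3T/4]$ gives
\begin{equation}\label{eq:lower2}
\E[vc(T)]=\frac18\int_0^Tve^{(T-t)M}\,\E\psi(t)\,dt\ge e^{-CT}\cB_s(\tau).
\end{equation}
The theorem follows from \eqref{eq:observables}, \eqref{eq:lower1} and \eqref{eq:lower2}.
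\end{proof}

\subsection{Corrections of every order: Proof of Theorem~\ref{thm:higher}}\label{subsec:higher}

Here and in Section~\ref{sec:norms}, $C$ may depend on $m,L,k,\lambda$. The bracket in \eqref{eq:G} is controlled by a second derivative in the variables of a single agent. Since $\Phi_i$ is linear in $y_i$ for fixed $\overline y_i$, each repeated derivative of the flow should gain a small entry of $W$. The following norms keep track of these gains.

Let $I=\{i_1,\dots,i_\ell\}$ be a multiset of agents, with size $|I|=\ell$. We write $+$ for the union of multisets. Define
\[
[U]_I:=\max\big|\partial_{i_1}^{\alpha_1\beta_1}\cdots\partial_{i_\ell}^{\alpha_\ell\beta_\ell}U(\by)\big|,
\]
where the maximum is over $\by\in\Delta(\cS)^N$ and all choices of states. Let $\ex(I)$ be $|I|$ minus the number of distinct agents in $I$. Define $h\in(0,1]^N$ by
\[
h^k=(1-\lambda)\sum_{\ell\ge0}\lambda^\ell W^\ell\eta^k ,
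\]
and let $h(I)=\max_{i\in I}h_i$. We use the conventions $h(\emptyset)=0$ and $0^0=1$. For $0\le n\le k$, set
\[
\chi_n(I):=h(I)^{(n-\ex(I))_+},\qquad\|U\|_{(n)}:=\sum_{|I|\le2n}\chi_n(I)\,[U]_I .
\]
These are seminorms, and $\|U\|_{(0)}=\max|U|$. The next lemma is proved in Section~\ref{sec:norms}.

\begin{lemma}\label{lem:norms}
For smooth $U$, $1\le n\le k$ and $t\ge0$,
\[
\|S_tU\|_{(n)}\le e^{Ct}\|U\|_{(n)},\qquad\|\cG U\|_{(n-1)}\le C\|U\|_{(n)} .
\]
\end{lemma}

\begin{proof}[Proof of Theorem~\ref{thm:higher}]
Fix a component $f(\by)=\sum_iv_iy_i^\gamma$, and let $V_t=\sum_{n<k}U_t^n$, so that $V_0=f$. We have $\partial_tS_tU=\Phi\cdot\nabla S_tU$. Definition~\ref{def:higher} therefore gives
\[
\partial_tV_t=\Phi\cdot\nabla V_t+\cG V_t-\cG U_t^{k-1}.
\]
At the vertices of $\Delta(\cS)^N$, \eqref{eq:G} says that $\Phi\cdot\nabla U+\cG U=\cL U$. Applying Dynkin's formula to $u\mapsto V_{t-u}(\bY(u))$ yields
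\[
\E f(\bY(t))-V_t(\bY(0))=\int_0^t\E\big[\cG U_{t-u}^{k-1}(\bY(u))\big]\,du .
\]
By Lemma~\ref{lem:norms} and induction on $n$, we have $\|U_t^n\|_{(k-n)}\le e^{CT}\|f\|_{(k)}$ for $n<k$ and $t\le T$. One more use of the lemma gives $\max|\cG U_t^{k-1}|\le e^{CT}\|f\|_{(k)}$. Since $f$ is linear and $\chi_k(\emptyset)=0$, we have $\|f\|_{(k)}=\sum_iv_ih_i^k$. This proves \eqref{eq:higher}.

If the column sums are at most $\cR$, then $\cR\ge1$ and $\bu W^\ell\le\cR^\ell\bu$. With $\lambda=1/(2\cR)$, the sum in \eqref{eq:higher} is at most $\frac2N\sum_i\eta_i^k$. Moreover, $\|\mu_\tau\|_2^2\le\max_i\mu_{\tau,i}\le e^{\tau\cR}/N$. The policies are $mL$-Lipschitz, so \eqref{eq:fluct} applies, and \eqref{eq:higher_tail} follows in the same way as \eqref{eq:tail}.
\end{proof}

\section{Properties of the weighted norms: Proof of Lemma~\ref{lem:norms}}\label{sec:norms}

Write $F_j^{\alpha\beta}(\by)=y_j^\alpha q_j^{\alpha\beta}(\overline y_j)$, so that $\Phi\cdot\nabla=\sum_j\sum_{\alpha\ne\beta}F_j^{\alpha\beta}\partial_j^{\alpha\beta}$. A derivative in $y_i$ that falls on $q_j^{\alpha\beta}(\overline y_j)$ produces a factor $w_{ji}$. At most one derivative can fall on $y_j^\alpha$, and it must be a derivative in $y_j$. Let $w_j^J=\prod_{i\in J}w_{ji}$, with factors counted by multiplicity. Then for $|J|\le2k$,
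\begin{equation}\label{eq:F}
[F_j^{\alpha\beta}]_J\le C\pi_j(J),\qquad\pi_j(J):=w_j^J+\mathbf 1(j\in J)\,w_j^{J-j}.
\end{equation}

\begin{lemma}\label{lem:sum}
For $0\le n\le k$, $j\in[N]$ and $|J'|\le2k$,
\[
\sum_{|J|\le2k}\pi_j(J)\,\chi_n(J+J')\le C\chi_n(J'+j).
\]
\end{lemma}

\begin{proof}
We first show that every multiset $I$ containing $j$ satisfies
\begin{equation}\label{eq:onestep}
\sum_iw_{ji}\,\chi_n(I+i)\le\big(2|I|+1+\lambda^{-1}\big)\chi_n(I).
\end{equation}
The definition of $h$ gives $\eta\le2h$ and $Wh^k\le\lambda^{-1}h^k$. Put $\nu=(n-\ex(I))_+\le k$.

If $i\in I$, then $\chi_n(I+i)=h(I)^{(\nu-1)_+}$ and $w_{ji}\le\eta_j\le2h(I)$. Each of these at most $|I|$ terms is thus at most $2h(I)^\nu$. If $i\notin I$, then $\chi_n(I+i)\le h(I)^\nu+h_i^\nu$. By Jensen's inequality,
\[
\sum_iw_{ji}h_i^\nu\le\big((Wh^k)_j\big)^{\nu/k}\le\lambda^{-1}h_j^\nu\le\lambda^{-1}h(I)^\nu .
\]
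This proves \eqref{eq:onestep}.

Enlarging $I$ cannot decrease $h(I)$ or $\ex(I)$. As $h\le1$, it cannot decrease $\chi_n(I)$. The sum in the lemma is therefore at most $2\sum_{|J|\le2k}w_j^J\chi_n(J'+j+J)$. Bound the sum over multisets $J$ of each size by the sum over ordered tuples, and apply \eqref{eq:onestep} at most $2k$ times.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:norms}]
Let $U_t=S_tU$, and let $\partial$ be one of the derivatives defining $[\,\cdot\,]_I$, where $|I|\le2n$. Apply $\partial$ to the equation $\partial_tU_t=\Phi\cdot\nabla U_t$. The Leibniz rule and \eqref{eq:F} give
\[
\big|(\partial_t-\Phi\cdot\nabla)\,\partial U_t\big|\le C\sum_{\substack{J+J'=I\\J\ne\emptyset}}\ \sum_j\pi_j(J)\,[U_t]_{J'+j}=:E_I(t).
\]
The flow preserves $\Delta(\cS)^N$. Integrating the derivative of $u\mapsto(\partial U_u)(\varphi_{t-u}(\by))$ thus shows that $[U_t]_I\le[U]_I+\int_0^tE_I(u)\,du$. By Lemma~\ref{lem:sum},
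\[
\sum_{|I|\le2n}\chi_n(I)E_I(u)\le C\sum_{|J'|\le2n-1}\ \sum_j\chi_n(J'+j)\,[U_u]_{J'+j}\le C\|U_u\|_{(n)} .
\]
The last step uses that a multiset of size at most $2n$ equals $J'+j$ for at most $2n$ pairs $(J',j)$. Gr\"onwall's inequality proves the first claim.

For the second claim, let $R_i^{\alpha\beta}$ be the bracket in \eqref{eq:G}. It does not depend on $y_i$, so $[R_i^{\alpha\beta}]_{J'}=0$ if $i\in J'$. If $i\notin J'$, Taylor's theorem along the segment from $e_\alpha$ to $e_\beta$ gives $[R_i^{\alpha\beta}]_{J'}\le[U]_{J'+i+i}$. By the Leibniz rule, \eqref{eq:F} and Lemma~\ref{lem:sum},
\begin{align*}
\|\cG U\|_{(n-1)}&\le C\sum_i\sum_{|J'|\le2n-2}[U]_{J'+i+i}\sum_{|J|\le2k}\pi_i(J)\,\chi_{n-1}(J+J')\\
&\le C\sum_i\sum_{|J'|\le2n-2}[U]_{J'+i+i}\,\chi_{n-1}(J'+i).
\end{align*}
Adding another copy of $i$ to $J'+i$ raises $\ex$ by one and leaves $h$ unchanged. Hence $\chi_{n-1}(J'+i)=\chi_n(J'+i+i)$. Each multiset arises as $J'+i+i$ at most $n$ times, so the last expression is at most $C\|U\|_{(n)}$.
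\end{proof}

\section{Martingale inequalities: Proofs of Lemmas~\ref{lem:influence}--\ref{lem:concentration}}\label{sec:martingale}

\begin{proof}[Proof of Lemma~\ref{lem:influence}]
Run two copies of the process from configurations that differ only at agent $j$. An agent whose two states agree makes each jump in both copies at the smaller of the two rates, and in one copy at the excess rate. An agent whose states differ jumps independently in the two copies. Let $x_i(t)$ be the probability that the copies differ at $i$. The Lipschitz assumption gives $\dot x\le\Lambda Wx$, so $x_i(t)\le(e^{\Lambda tW})_{ij}$. The two values of $P_tf$ differ by at most $\sum_i\delta_i(f)x_i(t)$. This proves the first claim.

Next, let $\Gamma(f,g)=\cL(fg)-f\cL g-g\cL f$. It is the sum of $\nabla_i^\beta f\,\nabla_i^\beta g$ weighted by the jump rates, so $|\Gamma(f,g)|\le m\langle\delta(f),\delta(g)\rangle$. Differentiating $u\mapsto P_{t-u}(P_uf\cdot P_ug)$ shows that
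\[
\Cov\big(f(\bY(t)),g(\bY(t))\big)=\Cov\big(P_tf(\bY(0)),P_tg(\bY(0))\big)+\int_0^t\E\,\Gamma(P_uf,P_ug)(\bY(t-u))\,du .
\]
To bound the first term, reveal the independent initial states one at a time. The $i$th increments of the two Doob martingales are at most $\delta_i(P_tf)$ and $\delta_i(P_tg)$ in absolute value. The first term is therefore at most $\langle\delta(P_tf),\delta(P_tg)\rangle$ in absolute value. Now apply the first claim to both terms.
\end{proof}

We use two standard inequalities. By McDiarmid's inequality \cite{McD}, a function $g$ of independent coordinates satisfies $\p(|g-\E g|\ge x)\le2\exp(-2x^2/\|\delta(g)\|_2^2)$. By Freedman's inequality in continuous time \cite[Appendix B]{SW}, a martingale $X$ with $X_0=0$, jumps of size at most $b$, and predictable quadratic variation at most $V$ satisfies
\[
\p\Big(\sup_u|X_u|\ge x\Big)\le2\exp\Big(-\frac{x^2}{2(V+bx/3)}\Big).
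\]
Integrating these tails gives, with an absolute constant $C$,
\begin{equation}\label{eq:moments}
\|g-\E g\|_{L^p}\le C\sqrt p\,\|\delta(g)\|_2,\qquad\Big\|\sup_u|X_u|\Big\|_{L^p}\le C\big(\sqrt{pV}+pb\big).
\end{equation}

\begin{proof}[Proof of Lemma~\ref{lem:martingale}]
Let $K=K_p(a)$. If $K=0$ then $a=0$ and the claim is trivial. Otherwise, let $B_0$ attain the minimum defining $K$, and set $B=B_0\cup\{i:a_i>K/p\}$. Since $\sum_{i\notin B_0}a_i^2\le K^2/p$, we have
\[
\sum_{i\in B}a_i\le K+\frac pK\sum_{i\notin B_0}a_i^2\le2K,\qquad\sum_{i\notin B}a_i^2\le\frac{K^2}p,\qquad a_i\le\frac Kp\quad(i\notin B).
\]
By Dynkin's formula, $Z$ is a mean-zero martingale. The first bound in \eqref{eq:moments} gives $\|Z_0\|_{L^p}\le CK$. The martingale $Z-Z_0$ has jumps of size at most $K/p$ and predictable quadratic variation at most $mTK^2/p$. The second bound in \eqref{eq:moments} completes the proof.
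\end{proof}

The usual martingale $P_{t-u}f(\bY(u))$ may have large jumps at influential agents, and a direct application of Freedman's inequality to it would not give $K_p$. We instead freeze those agents and bound the resulting drift deterministically.

\begin{proof}[Proof of Lemma~\ref{lem:concentration}]
Put $a(u)=\delta(f)e^{\Lambda uW}$. Let $B$ be the set given by Lemma~\ref{lem:martingale} for $a=a(T)$. Let $P^B$ be the semigroup of the process in which $r_i$ is replaced by $0$ for $i\in B$. Let $\xi^\circ$ be $\xi$ with every agent in $B$ reset to one fixed state, and define
\[
g_u(\xi)=(P^B_{t-u}f)(\xi^\circ),\qquad0\le u\le t .
\]
Lemma~\ref{lem:influence} applies to $P^B$, so $\delta_i(g_u)\le a_i(t-u)\mathbf 1(i\notin B)$. Hence Lemma~\ref{lem:martingale} applies to $g$. The backward equation for $P^B$ gives
\[
(\partial_u+\cL)g_u(\xi)=\sum_{i\notin B}\sum_{\beta\ne\xi_i}\Big(q_i^{\xi_i\beta}(\overline\xi_i)-q_i^{\xi_i\beta}(\overline{\xi^\circ}_i)\Big)\nabla_i^\beta g_u(\xi).
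\]
Since $\|\overline\xi_i-\overline{\xi^\circ}_i\|_\infty\le\sum_{j\in B}w_{ij}$ and $\dot a=\Lambda aW$, we obtain
\[
|(\partial_u+\cL)g_u|\le\Lambda\sum_ia_i(t-u)\sum_{j\in B}w_{ij}=\sum_{j\in B}\dot a_j(t-u).
\]
Also $|f-g_t|\le\sum_{j\in B}a_j(0)$. Therefore $f(\bY(t))=\E g_0(\bY(0))+Z_t+R$, where almost surely
\[
|R|\le\sum_{j\in B}a_j(t)\le2K_p(a(T)).
\]
As $\E Z_t=0$, it follows that $|f(\bY(t))-\E f(\bY(t))|\le|Z_t|+4K_p(a(T))$. Lemma~\ref{lem:martingale} now gives the claim.
\end{proof}

\section{Conclusion}

On every network, the worst-case error of the NIMFA is determined by the associated random walk, up to constants and a constant rescaling of time. For smooth policies, explicit corrections reduce the bias to any power of the largest interaction weight. Our constants grow exponentially with the time horizon, and we have not proved lower bounds for the approximations of order $k\ge2$. Natural next steps are such lower bounds, and estimates that are uniform in time near a stable equilibrium.

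\appendix

\section{Proofs of Corollaries~\ref{cor:column}--\ref{cor:criterion}}\label{sec:corollaries}

Throughout, $v=\bu$. For every row-stochastic $W$ and $\ell\ge1$,
\begin{equation}\label{eq:basic}
\mu_\tau\ge e^{-\tau}\bu,\qquad\|\bu W^\ell\|_2\le\bu W^{\ell-1}\bth,\qquad e^{-\tau}w_{ii}\le(W\Pi_\tau)_{ii}\le(\Pi_\tau\eta)_i .
\end{equation}
The two lower bounds follow from $\Pi_\tau\ge e^{-\tau}\Id$. The bound on $\|\bu W^\ell\|_2$ is the triangle inequality applied to the rows of $W$. The last bound follows from $(W\Pi_\tau)_{ii}=\sum_j(\Pi_\tau)_{ij}w_{ji}$.

\begin{proof}[Proof of Corollary~\ref{cor:column}]
We have $e^{-\tau}\bu\le\mu_\tau\le e^{\tau\cR}\bu$. The operator norm of $W$ on $\ell_2$ is at most $\sqrt\cR\le\cR$. For $\ell\ge1$, the Cauchy--Schwarz inequality therefore gives
\[
\tr(W^{\ell+1})\le\|W\|_F\|W^\ell\|_F\le\cR^{\ell}\sum_i\theta_i^2 .
\]
Hence $\tr(W\Pi_\tau)\le\tr W+e^{\tau\cR}\sum_i\theta_i^s$. With \eqref{eq:basic}, this shows that $\cB_s(\tau)\asymp\frac1N\sum_i(\theta_i^s+w_{ii})$ for both $\tau=2\Lambda T$ and $\tau=T/16$. The expression minimized in $K_p(\bu)$ is concave in $|B|$, so $K_p(\bu)=\min\{1,\sqrt{p/N}\}$. Now apply Theorems~\ref{thm:upper} and~\ref{thm:lower}. If $m>9$, the extra states are left unused.
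\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:graph}]
Here $\theta_i^2=\eta_i=1/d_i$. For each $\ell\ge0$, the matrix with entries $d_i(W^\ell)_{ij}$ is symmetric and has row sums $d_i$. For $\gamma>0$, Young's inequality gives
\[
d_i^{-1}d_j^{-\gamma}\le\frac1{1+\gamma}\,d_i^{-1-\gamma}+\frac\gamma{1+\gamma}\,d_j^{-1-\gamma}.
\]
Summing against that matrix yields
\begin{equation}\label{eq:reversible}
\frac1N\sum_{i,j}(W^\ell)_{ij}\,d_j^{-\gamma}\le\frac1N\sum_id_i^{-\gamma}.
\end{equation}
By \eqref{eq:basic}, $e^{-\tau}\bu\bth^s\le\cB_s(\tau)\le\mu_\tau\bth^s+\mu_{2\tau}\eta$. The bounds on $\cB_s$ now follow from \eqref{eq:reversible} and $d_i^{-1}\le d_i^{-s/2}$.

By \eqref{eq:basic} and \eqref{eq:reversible}, we also have $\|\bu W^\ell\|_2\le\frac1N\sum_id_i^{-1/2}$ for $\ell\ge1$. The same holds for $\ell=0$ because $d_i\le N$. Thus $K_1(\mu_\tau)\le\|\mu_\tau\|_2\le\frac1N\sum_id_i^{-1/2}$. Theorems~\ref{thm:upper} and~\ref{thm:lower} with $p=s=1$ finish the proof.
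\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:criterion}]
We have $\mu_\tau\bth=e^{-\tau}\sum_{\ell\ge0}\frac{\tau^\ell}{\ell!}\bu W_N^\ell\bth$, and $0\le\bu W_N^\ell\bth\le1$. If (1) holds, Theorem~\ref{thm:lower} gives $\mu_{1/16}\bth\to0$, which implies (2). If (2) holds, dominated convergence gives $\mu_\tau\bth\to0$ for every $\tau$. By \eqref{eq:basic} and $\eta\le\bth$,
\[
K_1(\mu_\tau)\le N^{-1/2}+\tau\,\mu_\tau\bth,\qquad\cB_1(\tau)\le\mu_\tau\bth+\mu_{2\tau}\bth .
\]
Theorem~\ref{thm:upper} then implies (1).
\end{proof}

\end{document}
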